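\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\ep}{\epsilon}
\newcommand{\pp}{\mathsf{p}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Wilson polynomials and $q=-1$ Koornwinder polynomials]{The multivariate non-symmetric Wilson polynomials are $q=-1$ Koornwinder polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The identification of the non-symmetric Wilson polynomials with the Bannai--Ito polynomials is extended to any number of variables. Every multivariate non-symmetric Wilson polynomial is shown to be a $q\to-1$ limit of a non-symmetric Koornwinder polynomial. The symmetric Koornwinder polynomials are found to have two such limits, one with $t\to1$ and one with $t\to-1$. These two families of Bannai--Ito polynomials of type $BC_n$ are identified with the symmetric and the antisymmetric combinations of non-symmetric Wilson polynomials. Their Dunkl shift equations, positive continuous orthogonality measures and norms are obtained in closed form.
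\end{abstract}
\maketitle

\section{Introduction}
This paper extends to $n$ variables the theorem of Genest, Vinet and Zhedanov \cite{GVZ} that identifies the one-variable non-symmetric Wilson polynomials with the Bannai--Ito polynomials. It has three goals. The first is to obtain all the multivariate non-symmetric Wilson polynomials as $q\to-1$ limits of non-symmetric Koornwinder polynomials. The second is to construct two families of Bannai--Ito polynomials of type $BC_n$ and to express them through the Wilson polynomials. The third is to find the orthogonality measures and the norms of these two families.

We first recall the polynomials involved and the known results that will be used.

\subsection{The Bannai--Ito polynomials}
The Bannai--Ito (BI) polynomials arose in the theory of association schemes \cite{BI}. They are $q\to-1$ limits of the Askey--Wilson polynomials and eigenfunctions of a Dunkl shift operator \cite{TVZ}. With the parameters $\mf a,\mf b,\mf c,\mf d$ of \cite{GVZ}, put $\rho=\mf a+\mf b+\mf c+\mf d+3/2$ and
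\begin{align*}
A^+(x)=\frac{(x+2\mf c+1)(x+2\mf d+1)}{1+2x},\qquad
A^-(x)=\frac{(x-2\mf a-1)(x-2\mf b-1)}{1-2x}.
\end{align*}
Let $R^{\pm}f(x)=f(-x\mp1)$. The monic BI polynomial of degree $m$ is determined by
\begin{align}\label{BI}
\big[A^+(x)(R^+-1)+A^-(x)(R^--1)+\rho\big]\mb B_m=(-1)^m(m+\rho)\mb B_m .
\end{align}
It is shown in \cite{GVZ} that an affine change of variable turns \eqref{BI} into the equation defining the non-symmetric Wilson polynomials of \cite{G1}. A continuous orthogonality relation is deduced there, and it is proposed that the multivariate Wilson polynomials of \cite{G2} be examined from the BI point of view.

The continuous one-variable theory has since been developed by Pelletier, Vinet and Zhedanov \cite{PVZ}. Multivariate BI polynomials have been introduced by Lemay and Vinet \cite{LV} and by De Bie and De Clercq \cite{DD}. These are of Tratnik type, that is, nested products of one-variable polynomials, and they differ from the symmetric polynomials considered here. In type $A$, limits of the Macdonald polynomials at roots of unity were introduced by Uglov \cite{U}, who related them to antisymmetrized eigenfunctions of degenerate Cherednik operators. This is the closest precedent for what follows. To our knowledge, the $q\to-1$ limits of the Koornwinder polynomials obtained below have not been considered before.

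\subsection{The multivariate non-symmetric Wilson polynomials}
Fix $n\geq1$ and a fifth parameter $k$. Let $s_{jl}$ exchange $x_j$ and $x_l$, and put $\partial_{jl}=(x_j-x_l)^{-1}(1-s_{jl})$. For $0<j<n$, set $s_j=s_{j,j+1}$ and $S_j=s_j+k\partial_{j,j+1}$. The $S_j$ define an action of the symmetric group on $\mathbb C[x_1,\dots,x_n]$. With $R_j^\pm$ acting on $x_j$, let
\begin{gather}
L^+=A^+(x_1)(R_1^+-1),\qquad L^-=A^-(x_n)(R_n^--1),\notag\\
\label{K}
K_n=\rho+L^-+S_{n-1}\cdots S_1L^+S_1\cdots S_{n-1},\qquad K_j=S_jK_{j+1}S_j+kS_j .
\end{gather}
The operators $K_j/2-1/4$ are Groenevelt's commuting Cherednik operators \cite{G2}. His variables are $1/4-x_j/2$ and his parameters $(t_0,t_n,u_0,u_n,t)$ are
\[
\Big(\frac{\mf c+\mf d}2+\frac14,\ \frac{\mf a+\mf b}2+\frac14,\ \frac{\mf c-\mf d}2,\ \frac{\mf a-\mf b}2,\ \frac k2\Big).
\]

Some notation is needed to describe the spectrum. Partitions have at most $n$ parts and are totally ordered, first by size and then lexicographically. We put $\delta=(n-1,\dots,1,0)$ and write $m_\lambda$ for the monomial symmetric polynomials. For $\nu\in\mathbb Z^n$, let $\nu^+$ be the partition formed by the $|\nu_j|$. List the indices $j$ by increasing $|\nu_j|$. In case of ties, list first those with $\nu_j<0$ in increasing order, and then those with $\nu_j\geq0$ in decreasing order. Let $r_j(\nu)$ be the number of indices listed before $j$, and put
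\[
\gamma_j(\nu)=\nu_j\pm\big(\rho+k\,r_j(\nu)\big),
\]
with the upper sign if $\nu_j\geq0$ and the lower sign otherwise. We assume throughout that
\begin{align}\label{Hyp}
k>0\text{ and }\re\rho>-\tfrac12,\quad\text{or}\quad 1,k,\rho\text{ are linearly independent over }\mathbb Q .
\end{align}
This has two consequences.
\begin{itemize}
\item[(S1)] The entries of $\gamma(\nu)$ are distinct, and $\gamma_l(\nu)-\gamma_j(\nu)\neq k$ if $\nu_j<\nu_l$.
\item[(S2)] If $\gamma(\nu')=w\gamma(\nu)$ for a permutation $w$, then $\nu'=w\nu$.
\end{itemize}
Both are clear in the second case of \eqref{Hyp}. In the first case, $\gamma_l-\gamma_j$ has real part greater than $k$ if $\nu_j<\nu_l$, and it is a non-zero multiple of $k$ if $\nu_j=\nu_l$ and $j\ne l$. Moreover, the sign of $\re\gamma_j+1/2$ tells whether $\nu_j\geq0$. Hence $\gamma_j$ determines $|\nu_j|+kr_j$, and the ordering of these $n$ numbers determines the $r_j$.

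For $\mu\in\mathbb N^n$, where $\mathbb N=\{0,1,\dots\}$, define
\[
\hat\mu=\big((-1)^{\mu_1}\mu_1,\dots,(-1)^{\mu_n}\mu_n\big).
\]
Write $\mu'\prec\mu$ if $\mu'^+<\mu^+$, or if $\mu'^+=\mu^+$ and $\hat\mu'$ is lexicographically smaller than $\hat\mu$. The non-symmetric Wilson polynomials are the joint eigenfunctions of the $K_j$. We label them by their leading monomials and take them monic in $x$ (see Lemma \ref{Tri}):
\begin{align}\label{Wilson}
K_jp_\mu=\gamma_j(\hat\mu)\,p_\mu,\qquad p_\mu\in x^\mu+\operatorname{span}\{x^{\mu'}:\mu'\prec\mu\}.
\end{align}

\subsection{The Koornwinder polynomials}
The material of this subsection is due to Koornwinder, Noumi, Sahi, Stokman and Macdonald \cite{Ko,N,Sa,St1,M}. We follow \cite{St1}, with rescaled generators.

The affine Weyl group of type $\widetilde C_n$ acts on functions of $z_1,\dots,z_n$ by $s_0:z_1\mapsto q/z_1$, by $s_n:z_n\mapsto1/z_n$, and by the transpositions $s_j$, $0<j<n$. Put $t_0=-cd/q$, $t_n=-ab$, $t_j=t$ for $0<j<n$, and
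\begin{gather*}
\phi_0=\frac{(1-c/z_1)(1-d/z_1)}{1-q/z_1^2},\qquad \phi_n=\frac{(1-az_n)(1-bz_n)}{1-z_n^2},\\
\phi_j=\frac{1-tz_j/z_{j+1}}{1-z_j/z_{j+1}}\qquad(0<j<n).
\end{gather*}
The operators $T_j=t_j+\phi_j(s_j-1)$, $0\le j\le n$, satisfy the braid relations and $(T_j-t_j)(T_j+1)=0$. With $\theta^2=t_0t_n$, the operators
\[
Y_j=\theta^{-1}t^{j-n}\,T_j\cdots T_{n-1}T_nT_{n-1}\cdots T_1T_0T_1^{-1}\cdots T_{j-1}^{-1}
\]
commute. Symmetric polynomials in the $Y_j$ commute with $T_1,\dots,T_{n-1}$. The non-symmetric Koornwinder polynomials $E_\nu$, $\nu\in\mathbb Z^n$, satisfy
\[
Y_jE_\nu=y_j(\nu)E_\nu,\qquad y_j(\nu)=\big(\theta q^{|\nu_j|}t^{r_j(\nu)}\big)^{\pm1},
\]
with the same sign rule as for $\gamma_j$. The $Y_j$ are triangular on the monomials $z^\nu$, for an order in which $\nu^+$ is non-decreasing, and $E_\nu$ is $z^\nu$ plus lower terms.

Let $P_\lambda(z;q,t)$ be the monic symmetric Koornwinder polynomials with parameters $a,b,c,d$. They have the expansion \cite{St1}, \cite[\S5.7]{M}
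\begin{gather}\label{PE}
\begin{gathered}
P_\lambda(z;q,t)=\sum_{\nu^+=\lambda}C_\nu E_\nu,\\
C_\nu=\prod_{\nu_j<0}\frac{(1-\theta y_j)(1+t_ny_j/\theta)}{t_n(1-y_j^2)}
\prod_{\substack{j<l,\ e=\pm1\\ \nu_j+e\nu_l<0}}\frac{1-ty_jy_l^{e}}{t(1-y_jy_l^{e})},
\end{gathered}
\end{gather}
where $y=y(\nu)$. We also use Macdonald's analog of the Weyl character formula \cite[\S5.8]{M}, for the character that is $1$ on $s_n$ and $-1$ on $s_1,\dots,s_{n-1}$. With $E_\nu=E_\nu(z;q,t)$, it gives
\begin{gather}\label{Weyl}
\begin{gathered}
D(z)\,P_\lambda(z;q,qt)\in\operatorname{span}\{E_\nu:\nu^+=\lambda+\delta\},\\
D(z)=\prod_{j<l}z_j^{-1}(1-tz_jz_l)(1-tz_j/z_l).
\end{gathered}
\end{gather}

\subsection{Outline}
In Section 2, the $q\to-1$ limits of the non-symmetric and symmetric Koornwinder polynomials are computed in terms of the $p_\mu$, and their eigenvalue equations are derived. In Section 3, the orthogonality relations and the norms are established. We close with some open questions.

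\section{Koornwinder vs.\ non-symmetric Wilson polynomials}
In this section, we prove the main result. The limit is taken along
\begin{gather}\label{Par}
\begin{gathered}
q=-e^{-\ep},\qquad t=e^{-\ep k},\qquad \theta=ie^{-\ep\rho},\\
(a,b,c,d)=\big(-ie^{-\ep(2\mf a+1)},\,-ie^{-\ep(2\mf b+1)},\,ie^{-\ep(2\mf c+1)},\,ie^{-\ep(2\mf d+1)}\big),
\end{gathered}
\end{gather}
with $\ep\to0$. For these parameters,
\begin{align}\label{Spec}
y_j(\nu)=\begin{cases}
\phantom{-}ie^{-\ep\gamma_j(\nu)}&\text{if }\nu_j\in\{0,-1,2,-3,4,\dots\},\\
-ie^{-\ep\gamma_j(\nu)}&\text{otherwise}.
\end{cases}
\end{align}
By (S2), the $y(\nu)$ are distinct functions of $\ep$. Hence each $E_\nu$ is well defined for small $\ep\ne0$, with coefficients meromorphic at $\ep=0$. By \eqref{PE}, \eqref{Weyl} and triangularity, the same holds for $P_\lambda(z;q,t)$ and $P_\lambda(z;q,qt)$. Note that $t\to1$, whereas $qt\to-1$.

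To treat both cases at once, let $\eta\in\{0,1\}$, $\sigma=(-1)^\eta$ and $g=k+\eta$. Put
\[
V(x)=\prod_{j<l}(x_j-x_l-k),
\]
and write $ie^{\ep x}=(ie^{\ep x_1},\dots,ie^{\ep x_n})$.

\begin{prop}\label{Main}
Assume \eqref{Hyp} and \eqref{Par}. The following limits hold locally uniformly on $\mathbb C^n$.

\textup{(i)} For every $\mu\in\mathbb N^n$, with $o(\mu)$ the number of odd entries of $\mu$,
\begin{align}\label{Main1}
\lim_{\ep\to0}\ 2^{o(\mu)}(2i\ep)^{-|\mu|}\,E_{\hat\mu}(ie^{\ep x};q,t)=p_\mu(x).
\end{align}

\textup{(ii)} For every partition $\lambda$ and for $\eta=0,1$, the limit
\begin{align}\label{Bdef}
\mb B^{(\eta)}_\lambda(x)=\lim_{\ep\to0}\ (2i\ep)^{-|\lambda|}P_\lambda(ie^{\ep x};q,q^\eta t)
\end{align}
exists and equals $m_\lambda(x)$ plus a combination of the $m_{\lambda'}(x)$ with $\lambda'<\lambda$. One has
\begin{gather}\label{Main2}
\begin{gathered}
V^\eta\,\mb B^{(\eta)}_\lambda=\sum_{\mu\in\mathbb N^n,\ \mu^+=\lambda+\eta\delta}b^{(\eta)}_\mu\,p_\mu,\\
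b^{(\eta)}_\mu=\sigma^{\#\{j<l\,:\,\mu_j<\mu_l\}}\prod_{j<l,\ \hat\mu_j<\hat\mu_l}\Big(1+\frac{\sigma k}{\gamma_j(\hat\mu)-\gamma_l(\hat\mu)}\Big).
\end{gathered}
\end{gather}
\end{prop}

We call the $\mb B^{(\eta)}_\lambda$ the \emph{Bannai--Ito polynomials of type $BC_n$}. For $n=1$ they are the $\mb B_m$ (see Proposition \ref{Eigen}), and \eqref{Main2} reads $\mb B_m=p_m$. This is \cite[Proposition~1]{GVZ}.

A direct comparison of eigenvalue equations does not prove Proposition \ref{Main}. The limit of Koornwinder's operator has repeated eigenvalues for $n\ge2$, whatever the parameters. The operators $Y_j$ do separate the polynomials, but they involve values near $z_1=-i$, where $\phi_0$ diverges like $\ep^{-1}$. The main task is to control this divergence.

\subsection{Triangularity}
We begin by justifying \eqref{Wilson}.

\begin{lem}\label{Tri}
The polynomial $K_jx^\mu-\gamma_j(\hat\mu)x^\mu$ is a combination of the $x^{\mu'}$ with $\mu'\prec\mu$.
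\end{lem}
\begin{proof}
Let $R_j$ change the sign of $x_j$ and put $N_j=\frac12x_j(R_j-1)$. Modulo operators that lower the total degree,
\begin{align*}
A^+(x_j)(R_j^+-1)&\equiv\phantom{-}N_j+\tfrac12x_j\partial_{x_j}R_j+(\mf c+\mf d+\tfrac34)(R_j-1),\\
A^-(x_j)(R_j^--1)&\equiv-N_j+\tfrac12x_j\partial_{x_j}R_j+(\mf a+\mf b+\tfrac34)(R_j-1).
\end{align*}
By \eqref{K}, we have $K_j\equiv\rho+UL^+U^{-1}+U'L^-U'^{-1}+k\sum_{l>j}s_{jl}$, where
\begin{align*}
U&=S_{j-1}\cdots S_1=(1-k\partial_{j-1,j})\cdots(1-k\partial_{1j})\,s_{j-1}\cdots s_1,\\
U'&=S_j\cdots S_{n-1}=(1-k\partial_{j,j+1})\cdots(1-k\partial_{jn})\,s_j\cdots s_{n-1}.
\end{align*}
The terms that raise the degree cancel, and there remains
\[
K_j\equiv(x_j\partial_{x_j}+\rho)R_j+k\sum_{l\neq j}[\partial_{jl},N_j]+k\sum_{l>j}s_{jl}.
\]
Let $\bar m\in\{0,1\}$ denote the parity of an integer $m$, so that $N_jx_j^m=-\bar m\,x_j^{m+1}$. Omit the monomials whose exponents of $x_j$ and $x_l$ lie strictly between $\mu_j$ and $\mu_l$, since they belong to a smaller partition. Then
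\[
[\partial_{jl},N_j]\,x^\mu=\begin{cases}
(-1)^{\mu_j}x^\mu-\bar\mu_j\,s_{jl}x^\mu&\text{if }\mu_j>\mu_l,\\
-\bar\mu_j\,x^\mu&\text{if }\mu_j=\mu_l,\\
(\bar\mu_l-1)\,s_{jl}x^\mu&\text{if }\mu_j<\mu_l.
\end{cases}
\]
After $s_{jl}x^\mu$ is added for $l>j$, an exchange of unequal exponents survives only if it moves the larger of $\hat\mu_j,\hat\mu_l$ to the right. This lowers $\hat\mu$ lexicographically. The coefficient of $x^\mu$ is $(-1)^{\mu_j}(\mu_j+\rho+kr_j(\hat\mu))=\gamma_j(\hat\mu)$.
\end{proof}

By (S2), the joint eigenspaces of the $K_j$ are therefore the lines $\mathbb Cp_\mu$.

\subsection{The Hecke algebra near $q=-1$}
We localize at the orbit $\{i,-i\}^n$. The device of localizing a Hecke algebra at an orbit and replacing its generators by intertwiners comes from Lusztig \cite{L}; see also \cite{Ch,BK}.

Let $\mc R$ be the ring of convergent power series in $\ep$, and $\mc K$ its field of fractions. For $\omega\in\{i,-i\}^n$, let $\mc O_\omega$ be the ring of germs of holomorphic functions at $(\ep,z)=(0,\omega)$, and put $\mc O=\prod_\omega\mc O_\omega$. Laurent polynomials over $\mc K$ are viewed as elements of $\mc O[\ep^{-1}]$.

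Let $v_\omega$ be the order of vanishing at $(0,\omega)$, extended to quotients of germs. Equivalently, $v_\omega(f)$ is the lowest power of $\ep$ in $f$ after the substitution $z_j=\omega_je^{\ep x_j}$. Put $\mb i=(i,\dots,i)$. If $f\in\mc O[\ep^{-1}]$ and $v_{\mb i}(f)\geq0$, then
\[
(\Lim f)(x)=\lim_{\ep\to0}f(\ep,ie^{\ep x})
\]
exists locally uniformly and is a polynomial. For instance, $X_j=(z_j+z_j^{-1})/(2i\ep)$ has order $0$ at every $\omega$, and $\Lim X_j=x_j$.

At $q=-1$ the reflection $s_0$ fixes every $\omega$, and $s_n$ changes the sign of $\omega_n$. We have $v_\omega(s_jf)=v_{s_j\omega}(f)$ for all $j$. Furthermore, $v_\omega(\phi_j)=0$ for $0<j<n$, and
\begin{align}\label{Orders}
v_\omega(\phi_0)=\begin{cases}\phantom{-}1&\text{if }\omega_1=i,\\-1&\text{if }\omega_1=-i,\end{cases}\qquad
v_\omega(\phi_n)=\begin{cases}2&\text{if }\omega_n=i,\\0&\text{if }\omega_n=-i.\end{cases}
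\end{align}
The denominator of $\phi_j$ is a unit of $\mc O_\omega$ if $s_j\omega\neq\omega$. Otherwise it is a reduced equation of the fixed locus of $s_j$. It follows that $T_j$ preserves $\mc O$ and that, for $u\in\mc O$,
\begin{align}\label{Cross}
T_ju-(s_ju)T_j=(t_j-\phi_j)(u-s_ju)\in\mc O.
\end{align}
Let $\mc H$ be the algebra of operators generated by $\mc O$ and $T_0,\dots,T_n$. It contains the $T_j^{-1}$ and the $Y_j^{\pm1}$. Define
\[
\mc M_0=\{f\in\mc O[\ep^{-1}]:v_\omega(f)\geq0\text{ for all }\omega\},\qquad \mc M=\mc H\mc M_0 .
\]
The space $\mc M_0$ is stable under $T_1^{\pm1},\dots,T_n^{\pm1}$, but not under $T_0$.

\begin{lem}\label{Loc}
Every $f\in\mc M$ satisfies $v_\omega(f)\geq-\#\{j:\omega_j=-i\}$. In particular $\Lim f$ exists. Moreover,
\[
\Lim T_j^{\pm1}f=S_j\Lim f\quad(0<j<n),\qquad \Lim Y_j^{\pm1}f=\pm i\Lim f\quad(1\le j\le n).
\]
\end{lem}
\begin{proof}
Define $\tau_jf$ to be $\phi_j(s_jf-f)$ at the points $\omega$ fixed by $s_j$, and $\phi_js_jf$ at the other points. Then $T_j-\tau_j\in\mc O$ and
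\begin{align}\label{Step}
v_\omega(\tau_jf)\geq v_\omega(\phi_j)+v_{s_j\omega}(f).
\end{align}
By \eqref{Cross} and the Hecke relations, $\mc H$ is spanned as a left $\mc O$-module by the products $T_{j_1}\cdots T_{j_r}$ for which $s_{j_1}\cdots s_{j_r}$ is a reduced word. Such a product differs from $\tau_{j_1}\cdots\tau_{j_r}$ by an $\mc O$-combination of shorter products. By induction on $r$, it suffices to bound $v_\omega(\tau_{j_1}\cdots\tau_{j_r}f)$ for a reduced word and $f\in\mc M_0$.

Place tokens with labels $\omega_1,\dots,\omega_n$ at the positions $1,\dots,n$, and read the word from left to right. A letter $s_j$ with $0<j<n$ exchanges the tokens at $j$ and $j+1$. The letter $s_0$ \emph{touches} the token at position $1$. The letter $s_n$ touches the token at position $n$ and changes the sign of its label. By \eqref{Step}, the order to be bounded is at least the sum, over all touches, of the numbers in \eqref{Orders}.

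The letters touching a given token alternate between $s_0$ and $s_n$. Indeed, suppose that two successive ones are both $s_0$, and let $w$ be the subword between them. Then $w$ fixes $z_1$ and transforms the other coordinates among themselves. Hence $s_0ws_0=w$, and the word is not reduced. The same argument applies to $s_n$.

The contributions of one token are therefore consecutive terms of the periodic sequence
\[
1,\ 2,\ -1,\ 0,\ 1,\ 2,\ -1,\ 0,\ \dots
\]
They start with $1$ or $2$ if the initial label is $i$, and their sum is then non-negative. They start with $-1$ or $0$ if the initial label is $-i$, and their sum is then at least $-1$. This proves the bound.

Now let $f\in\mc M$. Since $v_{\mb i}(s_0f)\ge0$ and $v_{\mb i}(s_nf)\geq-1$, both $\phi_0(s_0-1)f$ and $\phi_n(s_n-1)f$ have positive order at $\mb i$. As $t_0\to-1$ and $t_n\to1$, we get $\Lim T_0f=-\Lim f$ and $\Lim T_nf=\Lim f$. For $0<j<n$, the function $\phi_j$ tends to $(x_j-x_{j+1}-k)/(x_j-x_{j+1})$, so $\Lim T_jf=S_j\Lim f$. The remaining formulas follow from $S_j^2=1$ and $\theta\to i$.
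\end{proof}

The Wilson operators appear at the next order in $\ep$.

\begin{lem}\label{Zlem}
Let $Z=(Y_n+Y_n^{-1})/(-2i\ep)$ and $F\in\mathbb C[X_1,\dots,X_n]$. Then $ZF\in\mc M$ and $\Lim ZF=K_n\Lim F$.
\end{lem}
\begin{proof}
Put $\Psi=T_{n-1}\cdots T_1$, so that $Y_n=\theta^{-1}T_n\Psi T_0\Psi^{-1}$, and let $f=(T_0-t_0)\Psi^{-1}F$. Using $T_nF=t_nF$ and $T_0^{-1}=t_0^{-1}(T_0-t_0+1)$, we find
\begin{align}\label{YY}
(Y_n+Y_n^{-1})F=-2i\sinh(\ep\rho)\,F+\theta^{-1}(T_n+1)\Psi f.
\end{align}
Note that $T_n+1=(1+s_n)\phi_n^*$, where $\phi_n^*(z_n)=\phi_n(1/z_n)$.

Let $\chi_j\in\mc O$ be equal to $1$ where $\omega_j=-i$ and to $0$ elsewhere. For $0<j<n$ we have $t-\phi_j=(t-1)/(1-z_j/z_{j+1})$, so
\begin{align}\label{Small}
t-\phi_j\in\ep\,\mc O_\omega\qquad\text{if }\omega_j\neq\omega_{j+1}.
\end{align}
By \eqref{Cross}, $T_j\chi_j-\chi_{j+1}T_j\in\ep\mc O$. Hence $\Psi\chi_1=\chi_n\Psi+\ep h$ with $h\in\mc H$, and
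\[
(T_n+1)\Psi f=(T_n+1)\Psi(1-\chi_1)f+(1+s_n)\phi_n^*\chi_n\Psi f+\ep(T_n+1)hf.
\]
By \eqref{Orders}, we have $(1-\chi_1)f\in\ep\mc M_0$ and $\Psi f\in\ep^{-1}\mc M_0$, and $\phi_n^*\chi_n$ has order at least $2$ everywhere. Also $f\in\mc M$. All three terms thus lie in $\ep\mc M$, which gives $ZF\in\mc M$.

We now evaluate $(T_n+1)\Psi f=\phi_n^*\Psi f+\phi_ns_n\Psi f$ at $z=ie^{\ep x}$. The reflections $s_0,\dots,s_{n-1}$ fix $\mb i$, and there $\phi_0=\ep A^+(x_1)+O(\ep^2)$ and $\phi_n^*=2+O(\ep)$. Thus
\[
\phi_n^*\Psi f=2\ep\,S_{n-1}\cdots S_1L^+S_1\cdots S_{n-1}\Lim F+O(\ep^2).
\]
The second term involves $\Psi\phi_0(s_0-1)\Psi^{-1}F$ at the point $(i,\dots,i,-i)$. By \eqref{Small}, each factor $T_j^{\pm1}$ may in turn be replaced by $s_j$, with an error that is one order higher. Therefore
\begin{align*}
s_n\Psi f&=\frac{(1-cz_n)(1-dz_n)}{1-qz_n^2}\big(F|_{z_n\mapsto qz_n}-F\big)+O(1)\\
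&=\frac{4}{\ep(1-2x_n)}(R_n^--1)\Lim F+O(1).
\end{align*}
Since $\phi_n=\frac12\ep^2(x_n-2\mf a-1)(x_n-2\mf b-1)+O(\ep^3)$, the second term equals $2\ep L^-\Lim F+O(\ep^2)$. Substitution in \eqref{YY} and comparison with \eqref{K} complete the proof.
\end{proof}

\subsection{Proof of Proposition \ref{Main}}
Fix a partition $\kappa$. Let $\mc A$ be the $\mc K$-span of the $E_\nu$ with $\nu^+\leq\kappa$, which is also the span of the corresponding monomials $z^\nu$. Let $\mc E\subset\mc A$ be the span of the $E_{\hat\mu}$ with $\mu\in\mathbb N^n$ and $\mu^+\leq\kappa$.

\smallskip
\emph{Step 1: a lattice in $\mc E$.} By \eqref{Spec}, the eigenvalues of the $Y_j$ on $\mc A$ form two finite subsets of $\mc R$, with values $i$ and $-i$ at $\ep=0$. The difference between an element of the first set and an element of the second is a unit. By the Chinese remainder theorem, some $\pi\in\mc R[y]$ equals $1$ on the first set and $0$ on the second. The operator $\Pi=\pi(Y_1)\cdots\pi(Y_n)\in\mc H$ projects $\mc A$ onto $\mc E$ and kills the other $E_\nu$. Since $\pi(i)=1$ at $\ep=0$, Lemma \ref{Loc} gives
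\begin{align}\label{Proj}
\Lim\Pi f=\Lim f\qquad(f\in\mc M).
\end{align}
In particular, the elements $\Pi X^\mu\in\mc E\cap\mc M$ with $\mu^+\le\kappa$ have the linearly independent limits $x^\mu$. The order at $\mb i$ of a $\mc K$-combination of them is thus the least order of its coefficients. By counting dimensions, they form a basis of $\mc E$, and their $\mc R$-span is
\[
\Lambda=\{f\in\mc E:v_{\mb i}(f)\geq0\}=\mc E\cap\mc M.
\]
The map $\Lim$ identifies $\Lambda/\ep\Lambda$ with $\operatorname{span}\{x^\mu:\mu^+\leq\kappa\}$.

\smallskip
\emph{Step 2: the limit up to normalization.} The operators $Y_j^{\pm1}$ and $T_1,\dots,T_{n-1}$ preserve $\mc A$ and $\mc M$ and commute with $\Pi$, so they preserve $\Lambda$. Put $\widetilde Y_j=(Y_j-i)/(-i\ep)$. We claim that $\widetilde Y_j$ preserves $\Lambda$ and induces $K_j$ on $\Lambda/\ep\Lambda$.

Since $Z\Pi X^\mu=\Pi ZX^\mu$, Lemma \ref{Zlem} and \eqref{Proj} show that $Z$ preserves $\Lambda$ and induces $K_n$. Now $Z=\widetilde Y_n\cdot\frac12(1+iY_n^{-1})$. The second factor induces the identity, so it is invertible on $\Lambda$. This proves the claim for $j=n$. From $Y_j=t^{-1}T_jY_{j+1}T_j$ and the quadratic relation we get
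\[
\widetilde Y_j=t^{-1}T_j\widetilde Y_{j+1}T_j+\frac{e^{\ep k}-1}{\ep}\,T_j .
\]
The claim follows from \eqref{K} by descending induction on $j$.

Multiply $E_{\hat\mu}$ by a power of $\ep$ so that it lies in $\Lambda\setminus\ep\Lambda$. By \eqref{Spec}, its limit is a non-zero joint eigenfunction of the $K_j$ with eigenvalues $\gamma_j(\hat\mu)$. Hence there is $f_\mu\in\mc KE_{\hat\mu}$ with $\Lim f_\mu=p_\mu$. The $f_\mu$ with $\mu^+\le\kappa$ form an $\mc R$-basis of $\Lambda$.

\smallskip
\emph{Step 3: existence of the symmetric limits.} Take $\kappa=\lambda+\eta\delta$ and write
\[
P_\lambda(z;q,q^\eta t)=\sum_{\lambda'\leq\lambda}u_{\lambda'}m_{\lambda'}(X),\qquad u_{\lambda'}\in\mc K,\quad u_\lambda=(2i\ep)^{|\lambda|}.
\]
Let $m$ be the least order of the $u_{\lambda'}$. Then $B=\Lim(2i\ep)^{-m}P_\lambda$ is a non-zero symmetric polynomial. At each $\omega$, one of $1-tz_jz_l$ and $1-tz_j/z_l$ vanishes. Thus $(2i\ep)^{-|\delta|}D$ lies in $\mc M_0$, and its limit is $V$.

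Let $f=(2i\ep)^{-m-\eta|\delta|}D^\eta P_\lambda\in\mc M_0$. By \eqref{PE} or \eqref{Weyl}, the element $\Pi f\in\Lambda$ involves only the $f_\mu$ with $\mu^+=\kappa$. By \eqref{Proj},
\[
V^\eta B=\sum_{\mu^+=\kappa}b_\mu p_\mu
\]
for complex numbers $b_\mu$, not all zero. The right-hand side contains a monomial $x^\mu$ with $\mu^+=\kappa$. No such monomial occurs in $V^\eta m_{\lambda'}$ for $\lambda'<\lambda$, so $m_\lambda$ occurs in $B$. This means that $m=|\lambda|$. The limit \eqref{Bdef} therefore exists, and equals $B$.

\smallskip
\emph{Step 4: the coefficients.} The relations \eqref{K} give
\[
K_jS_j=S_jK_{j+1}+k,\qquad K_{j+1}S_j=S_jK_j-k,
\]
and $S_j$ commutes with the other $K_l$. Put $\beta=k/(\gamma_j(\hat\mu)-\gamma_{j+1}(\hat\mu))$. Then $(S_j-\beta)p_\mu$ satisfies the joint eigenvalue equations with eigenvalue $s_j\gamma(\hat\mu)$. If $\mu_j=\mu_{j+1}$, it vanishes by (S1) and (S2). If $\hat\mu_j<\hat\mu_{j+1}$, then $\mu\prec s_j\mu$, and the coefficient of $x^{s_j\mu}$ shows that it equals $p_{s_j\mu}$. In this case
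\[
S_jp_\mu=\beta p_\mu+p_{s_j\mu},\qquad S_jp_{s_j\mu}=(1-\beta^2)p_\mu-\beta p_{s_j\mu}.
\]
Since $S_jV=-V$, we have $S_j(V^\eta B)=\sigma V^\eta B$. Comparing the coefficients of $p_{s_j\mu}$ gives
\begin{align}\label{Rec}
b_\mu=\sigma(1+\sigma\beta)\,b_{s_j\mu}\qquad(\hat\mu_j<\hat\mu_{j+1}).
\end{align}
When $\hat\mu$ is weakly decreasing, $\mu$ is maximal in its orbit. Then $b_\mu$ is the coefficient of $x^\mu$ in $V^\eta B$, namely $\sigma^{\#\{j<l:\mu_j<\mu_l\}}$. Iterating \eqref{Rec} gives $b_\mu=b_\mu^{(\eta)}$ and proves (ii).

\smallskip
\emph{Step 5: the normalization.} Take $\eta=0$ and $\lambda=\mu^+$. By \eqref{PE}, the component of $\Pi f$ along $f_\mu$ is $(2i\ep)^{-|\mu|}C_{\hat\mu}E_{\hat\mu}$. Its limit is therefore $b^{(0)}_\mu p_\mu$. Insert \eqref{Spec} in $C_{\hat\mu}$. Each of the $o(\mu)$ factors of the first product tends to $2$. In the second product, the factors with $e=1$ tend to $1$, and those with $e=-1$ tend to $1+k/(\gamma_j-\gamma_l)$. Hence $C_{\hat\mu}\to2^{o(\mu)}b_\mu^{(0)}$. Since $b^{(0)}_\mu\neq0$ by (S1), this proves \eqref{Main1}.\qed

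\subsection{Eigenvalue equations}
The $\mb B^{(\eta)}_\lambda$ satisfy an $n$-variable form of \eqref{BI}, and the family $\eta=0$ gives back all the Wilson polynomials. Put $\ell_j=\lambda_j+g(n-j)$.

\begin{prop}\label{Eigen}
\textup{(i)} The polynomial $\mb B_\lambda^{(\eta)}$ is an eigenfunction of the Dunkl shift operator
\[
\mc L=\sum_{j=1}^n\sum_{\pm}A^\pm(x_j)\prod_{l\neq j}\frac{x_j-\sigma x_l\pm g}{x_j-x_l}\,(R_j^\pm-1),
\]
with eigenvalue $\sum_j\sigma^{j-1}\big[(-1)^{\lambda_j}(\ell_j+\rho)-g(n-j)-\rho\big]$.

\textup{(ii)} Let $e_j=(-1)^{\lambda_j}\sigma^{n-j}(\ell_j+\rho)$. Up to a constant factor, $\mb B^{(\eta)}_\lambda$ is the only symmetric polynomial $B$ such that
\[
F(K_1,\dots,K_n)\,V^\eta B=F(e_1,\dots,e_n)\,V^\eta B
\]
for all symmetric polynomials $F$.

\textup{(iii)} For every $\mu\in\mathbb N^n$,
\[
p_\mu=\frac1{b^{(0)}_\mu}\prod_{j<l}\frac{K_j-\gamma_l(\hat\mu)}{\gamma_j(\hat\mu)-\gamma_l(\hat\mu)}\;\mb B^{(0)}_{\mu^+}.
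\]
\end{prop}
\begin{proof}
By \cite{Ko}, $P_\lambda(z;q,t)$ is an eigenfunction of $\sum_{j,\pm}\Phi_j(z^{\pm1})(T_{q,j}^{\pm1}-1)$, where $T_{q,j}$ sends $z_j$ to $qz_j$ and
\[
\Phi_j(z)=\frac{(1-az_j)(1-bz_j)(1-cz_j)(1-dz_j)}{(1-z_j^2)(1-qz_j^2)}\prod_{l\neq j}\frac{(1-tz_jz_l)(1-tz_j/z_l)}{(1-z_jz_l)(1-z_j/z_l)}.
\]
The eigenvalue is $\sum_j[\theta^2t^{2n-j-1}(q^{\lambda_j}-1)+t^{j-1}(q^{-\lambda_j}-1)]$. Replace $t$ by $q^\eta t=\sigma e^{-\ep g}$ and put $z=ie^{\ep x}$. On polynomials in $X_j=\sinh(\ep x_j)/\ep$, the shift $T_{q,j}^{\mp1}$ acts as $R_j^\pm$. The function $\Phi_j(z^{\mp1})/2\ep$ tends to the coefficient of $R_j^\pm-1$ in $\mc L$. Dividing the eigenvalue equation by $2\ep$ and using \eqref{Bdef} gives (i).

By (S2), $\gamma(\hat\mu)$ is a permutation of $(e_1,\dots,e_n)$ exactly when $\mu^+=\lambda+\eta\delta$. Thus the equations in (ii) say that $V^\eta B$ is a combination of these $p_\mu$, and \eqref{Rec} fixes the coefficients up to a factor.

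If $\mu'\neq\mu$ is a rearrangement of $\mu$, then $\gamma(\hat\mu')$ is a non-trivial permutation of $\gamma(\hat\mu)$. Hence $\gamma_j(\hat\mu')=\gamma_l(\hat\mu)$ for some $j<l$, and the product in (iii) kills $p_{\mu'}$. It fixes $p_\mu$, so (iii) follows from \eqref{Main2}.
\end{proof}

The higher equations in (ii) are needed. For example, the partitions $(4,0)$ and $(2,2)$ both give the eigenvalue $4$ of $\mc L$ when $\eta=0$.

\section{Continuous Bannai--Ito polynomials of type $BC_n$}
In this section, we show that both families are orthogonal on $\mathbb R^n$ and compute their norms. We pass to the limit in the Koornwinder orthogonality relation; for limit transitions with $q\to1$, see \cite{vD2}.

Put $\mb Q^{(\eta)}_\lambda(x)=(-i)^{|\lambda|}\mb B^{(\eta)}_\lambda(ix)$. For real arguments, define
\begin{align*}
w(x)&=\frac1{|\Gamma(\frac12+ix)|^2}\prod_{\mf e=\mf a,\mf b}\Gamma\big(\mf e+1+\tfrac{ix}2\big)\Gamma\big(\mf e+\tfrac{1-ix}2\big)
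\prod_{\mf e=\mf c,\mf d}\Gamma\big(\mf e+1-\tfrac{ix}2\big)\Gamma\big(\mf e+\tfrac{1+ix}2\big),\\
W(x)&=\prod_{j=1}^nw(x_j)\prod_{j<l}\left|\frac{\Gamma\big(\eta+\frac{k+i(x_j-x_l)}2\big)\,\Gamma\big(\frac{k+1+i(x_j+x_l)}2\big)}{\Gamma\big(\frac{i(x_j-x_l)}2\big)\,\Gamma\big(\frac{1+i(x_j+x_l)}2\big)}\right|^2 .
\end{align*}
For an integer $m$ of parity $\bar m\in\{0,1\}$, let $\Gamma_m(u)=\Gamma((u+\bar m)/2)$, and put
\begin{align*}
F_m(u)&=\frac{\Gamma_{m+\eta}(u+g)\,\Gamma_{m+\eta+1}(u+1-g)}{\Gamma_m(u)\,\Gamma_{m+1}(u+1)},\\
G_m(u)&=\frac{\Gamma_{m+1}(u+1)\,\Gamma_{m+1}(u+2\rho)}{\Gamma(u+\rho+\frac12)^2}\prod_{\mf e=\mf a,\mf b}\ \prod_{\mf f=\mf c,\mf d}\Gamma_m(u+2\mf e+2\mf f+2)\\
&\qquad\times\Gamma_{m+1}(u+2\mf a+2\mf b+2)\,\Gamma_{m+1}(u+2\mf c+2\mf d+2).
\end{align*}

\begin{prop}\label{Orth}
Let $k>0$ and let $\mf a,\mf b,\mf c,\mf d$ have real parts greater than $-1/2$. Then
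\begin{align}\label{Ortho}
\frac1{n!\,(4\pi)^n}\int_{\mathbb R^n}\mb Q^{(\eta)}_\lambda(x)\,\mb Q^{(\eta)}_{\lambda'}(x)\,W(x)\,\mathrm dx=h_\lambda\,\delta_{\lambda\lambda'},
\end{align}
where, with $\kappa=\lambda+\eta\delta$ and $\ell_j=\lambda_j+g(n-j)$,
\[
h_\lambda=4^{|\lambda|}\prod_{j=1}^nG_{\kappa_j}(\ell_j)\prod_{j<l}F_{\kappa_j+\kappa_l}(\ell_j-\ell_l)\,F_{\kappa_j+\kappa_l+1}(\ell_j+\ell_l+2\rho)\neq0 .
\]
If $\mf c,\mf d$ are the complex conjugates of $\mf a,\mf b$, in either order, then $W$ is positive almost everywhere and the $\mb Q^{(\eta)}_\lambda$ are real.
\end{prop}

For $n=1$, this is the continuous orthogonality found in \cite[Section 3]{GVZ}. The proof uses two estimates. Let $0<\ep\le1$, $\pp=q^2=e^{-2\ep}$ and $\Theta=2^{3/2}\ep\,(q^4;q^4)_\infty$. The letter $C$ denotes constants that depend neither on $\ep$ nor on the variables.

\begin{lem}\label{Asy}
\textup{(i)} For $m\in\mathbb Z$ and $u\in\mathbb C$, as $\ep\to0$,
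\[
\Theta^{-1}2^u\ep^{(u+\bar m)/2}\big((-1)^me^{-\ep u};q\big)_\infty\longrightarrow1/\Gamma_m(u).
\]

\textup{(ii)} Let $\re\beta>0$, and let $\re\alpha>0$ or $\alpha=0$. For $|\zeta|=1$,
\[
\left|\frac{(\pp^\alpha\zeta;\pp)_\infty}{(\pp^\beta\zeta;\pp)_\infty}\right|\leq C\,|1-\pp\zeta|^{\re(\beta-\alpha)}.
\]
\end{lem}
\begin{proof}
For (i), write $(y;q)_\infty=(y,qy;\pp)_\infty$ and use the classical limits \cite{GR}
\[
(2\ep)^{s-1}\frac{(\pp^s;\pp)_\infty}{(\pp;\pp)_\infty}\to\frac1{\Gamma(s)},\qquad
\frac{(-\pp^s;\pp)_\infty}{(-\pp;\pp)_\infty}\to2^{1-s}.
\]

For (ii), let $f(s)=\frac{\mathrm d}{\mathrm ds}\log(1-\pp^s\zeta)$ for $\re s>0$. Then $|f(s)|\leq(\re s)^{-1}$ and $|f'(s)|\leq(\re s)^{-2}$. Comparing a sum with an integral gives
\[
\frac{\mathrm d}{\mathrm ds}\log(\pp^s\zeta;\pp)_\infty=\sum_{m\geq0}f(s+m)=-\log(1-\pp^s\zeta)+O(1)=-\log(1-\pp\zeta)+O(1),
\]
uniformly in $\ep$ and $\zeta$, and locally uniformly in $s$. Integrate from $\alpha$ to $\beta$ and use $|\arg(1-\pp\zeta)|<\pi/2$. The case $\alpha=0$ follows from the case $\alpha=1$, because $|1-\zeta|\leq2|1-\pp\zeta|$.
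\end{proof}

\begin{proof}[Proof of Proposition \ref{Orth}]
The Koornwinder polynomials satisfy
\begin{align}\label{KOrtho}
\frac1{2^nn!}\int_{|z_j|=1}P_\lambda P_{\lambda'}\,\Delta\prod_j\frac{\mathrm dz_j}{2\pi iz_j}=\mc N_\lambda\,\delta_{\lambda\lambda'}
\end{align}
by \cite{Gu,Ko,vD1,Sa}; we use the form given in \cite[Section 2]{St2}. Here, with $A=abcd$, $\xi_j=q^{\lambda_j}t^{n-j}$, and products taken over all choices of signs,
\begin{align*}
\Delta&=\prod_j\frac{(z_j^{\pm2};q)_\infty}{(az_j^{\pm1},bz_j^{\pm1},cz_j^{\pm1},dz_j^{\pm1};q)_\infty}\prod_{j<l}\frac{(z_j^{\pm1}z_l^{\pm1};q)_\infty}{(tz_j^{\pm1}z_l^{\pm1};q)_\infty},\\
\mc N_\lambda&=\prod_j\frac{(A\xi_j^2/q,A\xi_j^2;q)_\infty}{(q\xi_j,A\xi_j/q,ab\xi_j,ac\xi_j,ad\xi_j,bc\xi_j,bd\xi_j,cd\xi_j;q)_\infty}\\
&\qquad\times\prod_{j<l}\ \prod_{y=\xi_j/\xi_l,\ A\xi_j\xi_l/q}\frac{(y,qy;q)_\infty}{(ty,qy/t;q)_\infty}.
\end{align*}
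The identity is stated there for $q,t\in(0,1)$. Both sides are meromorphic when the six parameters vary in the punctured unit disc, so it extends to that domain. We apply it to the parameters \eqref{Par} with small $\ep>0$, and with $t$ replaced by $q^\eta t=\sigma e^{-\ep g}$.

The integrand is invariant under each inversion $z_j\mapsto1/z_j$. We may therefore drop the factor $2^{-n}$ and integrate over $z_j=ie^{i\ep x_j}$ with $|x_j|\leq\pi/2\ep$.

\smallskip
\emph{Pointwise limits.} Put
\[
J=\big(\Theta^{-6}2^{4\rho+2}\ep^{2\rho+2}\big)^n(4\ep)^{gn(n-1)}.
\]
Lemma \ref{Asy}(i), applied to each factor, gives $\Delta/J\to W(x)$. By Proposition \ref{Main}, $(-2\ep)^{-|\lambda|}P_\lambda\to\mb Q_\lambda^{(\eta)}(x)$.

In $\mc N_\lambda$ we have $\xi_j=(-1)^{\kappa_j}e^{-\ep\ell_j}$ and $A=e^{-\ep(2\rho+1)}$. The $j$th factor of the first product is asymptotic to
\[
\Theta^{-6}2^{4\ell_j+4\rho+3}\ep^{2\ell_j+2\rho+3}G_{\kappa_j}(\ell_j).
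\]
A factor of the second product with $y=(-1)^me^{-\ep u}$ tends to $F_m(u)$. All gamma functions in $h_\lambda$ have arguments with positive real part, so $h_\lambda$ is finite and non-zero. Since $\sum_j\ell_j=|\lambda|+gn(n-1)/2$, we obtain
\[
\mc N_\lambda\sim J\,(2\ep)^{n+2|\lambda|}\,h_\lambda .
\]
Dividing \eqref{KOrtho} by $J(2\ep)^n(-2\ep)^{|\lambda|+|\lambda'|}$ thus yields \eqref{Ortho}, provided that the convergence is dominated.

\smallskip
\emph{Domination.} By Step 3 above, $\ep^{-|\lambda|}P_\lambda$ is a polynomial in the $X_j$ with bounded coefficients, and here $|X_j|\leq|x_j|$.

Consider the factor of $\Delta$ attached to a pair $j<l$. For $y=z_j^{\pm1}z_l^{\pm1}$, Lemma \ref{Asy}(ii) gives
\[
\left|\frac{(y;q)_\infty}{(e^{-\ep k}y;q)_\infty}\right|\leq C|1-\pp^2y^2|^{k/2}\leq C\big(\ep(1+|x_j|+|x_l|)\big)^{k/2}.
\]
For $\eta=1$ there are four more factors $1-e^{-\ep k}y$. They are bounded, and the two with $y=(z_j/z_l)^{\pm1}$ are at most $C\ep(1+|x_j|+|x_l|)$. The pair factor is therefore at most $C(\ep(1+|x_j|+|x_l|))^{2g}$.

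Consider next the factor attached to one variable $z=i\zeta$, where $\zeta=e^{i\ep x}$. Here $1\leq|1+\pp\zeta|\leq2$, and $|1-\pp\zeta|$ lies between two positive constant multiples of $\ep(1+|x|)$. In base $\pp$, the denominator has sixteen factors $(\pm\pp^\beta\zeta';\pp)_\infty$ with $\zeta'=\zeta$ or $\zeta^{-1}$. For each of $\mf e=\mf a,\mf b,\mf c,\mf d$, the exponents $\beta=\mf e+\frac12$ and $\beta=\mf e+1$ occur once with each sign.

We use Lemma \ref{Asy}(ii) to replace these exponents by $\frac14$ and $\frac34$ respectively. The resulting product has modulus $|(\pp^{1/2}\zeta^2;\pp)_\infty|^4$, and the replacement costs at most a factor $C|1-\pp\zeta|^{2\re\rho-1}$. The numerator is $|(-\zeta^2,\pp^{1/2}\zeta^2;\pp)_\infty|^2$, and the same lemma gives $|(-\zeta^2;\pp)_\infty|\leq C|(-\pp^{1/2}\zeta^2;\pp)_\infty|$. The one-variable factor is thus bounded in modulus by $C(\ep(1+|x|))^{2\re\rho-1}$ times
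\[
\left|\frac{(-\pp^{1/2}\zeta^2;\pp)_\infty}{(\pp^{1/2}\zeta^2;\pp)_\infty}\right|^2
=\frac{\sum_{m\in\mathbb Z}e^{-(\ep x-\pi m)^2/\ep}}{\sum_{m\in\mathbb Z}e^{-(\ep x-\pi m-\pi/2)^2/\ep}}
\leq C\,e^{\pi^2/4\ep-\pi|x|}.
\]
The equality follows from Jacobi's triple product and Poisson summation. For the inequality, bound the numerator by $Ce^{-\ep x^2}$ and keep only the largest term of the denominator.

The modular transformation of the eta function shows that $\Theta^{-6}$ is asymptotic to a constant multiple of $\ep^{-3}e^{\pi^2/4\ep}$. All powers of $\ep$ therefore cancel in $\Delta/J$. Its modulus is bounded, uniformly in $\ep$, by a polynomial in the $|x_j|$ times $e^{-\pi\sum_j|x_j|}$. This proves \eqref{Ortho}.

Under the conjugation condition, the gamma functions in $w$ occur in conjugate pairs, so $w>0$. The $\mb Q^{(\eta)}_\lambda$ are then the Gram--Schmidt orthogonalization of the $m_\lambda$ for a positive measure, and hence are real.
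\end{proof}

\section{Conclusion}
We have shown that the non-symmetric Wilson polynomials in $n$ variables are $q\to-1$ limits of non-symmetric Koornwinder polynomials, namely of those whose spectral vector tends to $(i,\dots,i)$. The symmetric Koornwinder polynomials give two five-parameter families of Bannai--Ito polynomials, which coincide when $n=1$. For both families we have obtained the expansion in Wilson polynomials, a complete set of eigenvalue equations, a positive orthogonality measure and the norms.

Two questions are left open. First, we have extended the polynomial identity and the orthogonality relation of \cite{GVZ}, but not the isomorphism of algebras found there. Proposition \ref{Eigen} suggests that the spherical double affine Hecke algebra of type $(C_n^\vee,C_n)$ degenerates at $q=-1$ to the subalgebra of Groenevelt's algebra cut out by the symmetrizer, or by the antisymmetrizer, of the symmetric group. Second, one may ask for the limits of the $E_\nu$ whose spectral vector has some entries tending to $-i$. These are the polynomials removed by the projection $\Pi$.

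\end{document}
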